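# A short proof of multiplicity one for Whittaker inductions of the trilinear model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Ge recently proved multiplicity one for Models 6–10 of Wan and Zhang over $p$-adic fields, by a model-by-model and partly computer-assisted analysis of double cosets. We give a short proof that can be checked by hand. Differentiating the usual stabilizer condition along the support of a distribution splits it into one condition for each simple root. This leaves three kinds of boundary points, the same in all models, and each is excluded in a few lines.

## 1. Introduction

Let $F$ be a non-archimedean local field of characteristic zero and any residue characteristic, and let $\psi$ be a nontrivial additive character of $F$. Models 6–10 of Wan and Zhang [WZ] are triples $(G,H,\xi)$ in which $G$ is the split group

$$\mathrm{GSp}_{10},\quad \mathrm{GSp}_6\times \mathrm{GL}_2,\quad \mathrm{GSO}_8\times \mathrm{GL}_2,\quad \mathrm{GSO}_{12},\quad\text{or}\quad E_7^{\rm ad}.$$

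In each case $G$ has a parabolic subgroup $P=LU$ with $L$ of type $A_1^3$. The subgroup is $H=H_0\ltimes U$, with $H_0$ a diagonal $\mathrm{GL}_2$ or $\mathrm{PGL}_2$ in $L$. The character $\xi$ is generic on $U$ and trivial on $H_0$.

**Theorem 1.** *In each of these five models, $\dim\operatorname{Hom}_H(\pi,\xi)\le 1$ for every irreducible smooth representation $\pi$ of $G(F)$.*

### Previous results

Prasad [P1] proved multiplicity one for the trilinear model. The analogous model on $\mathrm{GL}_6$, the Ginzburg–Rallis model, was treated by Jiang–Sun–Zhu [JSZ] over archimedean fields and by Jiang–Li–Xi [JLX] over $p$-adic fields. Its unitary form is treated in [GMZ]. Wan and Zhang [WZ] proved a multiplicity formula for tempered representations in Models 6–9.

Theorem 1 is due to Ge [Ge], whose proof is the only one I know. It goes through the parabolic double cosets of each model, which number $90$, $5$, $18$, $492$ and $52\,416$. The larger lists are sieved by computer. The surviving cells are handled by explicit normal forms, stabilizers and conormal spaces, and by descent to smaller models, including that of [JLX].

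### What is new

The new result is a uniform proof of the distribution theorem behind Theorem 1 (Theorem 7 below). Its key step is Lemma 3, which produces conormal vectors to the support as Lie brackets, with no parametrization of the support. The proof uses no descent between the models and no result of [Ge] or [JLX]. Its only case-by-case computation concerns one Weyl group word for each model, of length at most twelve.

The use of non-nilpotent conormal vectors in such problems comes from [AGK] and [JLX].

To pass from distributions to Theorem 1 (§§6–7), I follow Ge's plan: duality for classical groups, the Langlands classification, and a vanishing theorem for the $E_6$ Levi proved by three root exchanges. These steps are proved here in full. I replace Ge's table of 25 orbit families by a dominance argument, and his compact-boundary operator by Frobenius reciprocity.

### Results used

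We identify algebraic groups with their groups of $F$-points, and distributions on reductive groups with generalized functions. Gothic letters denote Lie algebras, and $\delta_R=|\det \operatorname{Ad}|_{\mathfrak r}|$. Parabolic induction $i_Q$ is normalized. Besides basic facts on root systems and induced representations, we use the following.

**(F1)** If a distribution $D$ on a reductive group is finite under the Bernstein centre, its wave front set consists of nilpotent covectors [AGS, Thm. A]. If $\operatorname{supp}D$ lies in a submanifold near $x\in\operatorname{supp}D$, the wave front set contains the conormal space at $x$ [Ai, Thm. 4.1.2]. Hence, *if an analytic function $\varphi$ vanishes on $\operatorname{supp}D$ near such a point $x$, then $d\varphi_x$ is nilpotent.*

**(F2)** Let an algebraic group act on a variety, and let $S$ be an invariant locally closed set of $F$-points. If no orbit in $S$ carries a nonzero distribution transforming by a given character, then neither does $S$ [BZ, 6.9 and 6.15].

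**(F3)** A distribution on $\mathrm{GL}_2(F)^2$ that is invariant under simultaneous conjugation is invariant under simultaneous transposition [P1, Prop. 4.5].

**(F4)** The character of an irreducible representation is a locally integrable function, and it determines the representation [HC].

**(F5)** Every irreducible $\pi$ is the unique irreducible quotient of some $i_Q\sigma$, where $Q$ is standard and $\sigma$ is an irreducible tempered representation of its Levi twisted by a positive unramified character in the open positive chamber. Moreover $\pi$ embeds in $i_{\bar Q}\sigma$, where $\bar Q$ is opposite to $Q$ [BW, XI.2], [Ko].

**(F6)** Let $\sigma$ be tempered, and let $z$ be an element of the split centre of the Levi of a parabolic subgroup. If $z$ contracts the unipotent radical, then its eigenvalues on the normalized Jacquet module of $\sigma$ have absolute value at most $1$ [Wa, Prop. III.2.2].

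## 2. The Gelfand–Kazhdan criterion

In §§2–3, $G$ is any split connected reductive group with connected centre. Fix a pinning, with torus $T$, Weyl group $W$, simple roots $\Delta$ and simple root vectors $e_\alpha$. Write $\mathfrak g_\beta$ and $U_\beta$ for root spaces and root groups.

Let $g\mapsto g^t$ be the anti-involution that fixes $T$ pointwise and is matrix transposition on each pinned simple-root $\mathrm{SL}_2$. It exchanges $\mathfrak g_\beta$ and $\mathfrak g_{-\beta}$. Put $\pi^*(g)=\pi^\vee((g^t)^{-1})$.

Let $P=LU$ be the standard parabolic attached to $I\subset\Delta$. The centre $A$ of $L$ is a split torus, so $L\to(L/A)(F)$ is onto by Hilbert 90. Let $H_0\subset L$ be an algebraic subgroup, and put $H=H_0U$. For each $\alpha\in\Delta\setminus I$, suppose we are given a nonzero $H_0$-invariant linear form $\lambda_\alpha$ on

$$\mathfrak u_\alpha=\bigoplus_{\beta\in\alpha+\mathbb ZI}\mathfrak g_\beta .$$

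Extend $\lambda_\alpha$ to $\mathfrak h$ by zero on $\mathfrak h_0$ and on the other root spaces of $\mathfrak u$. It vanishes on $[\mathfrak h,\mathfrak h]$. Put

$$\lambda=\sum_\alpha\lambda_\alpha,\qquad \xi(h\exp Y)=\psi(\lambda(Y))\quad(h\in H_0,\ Y\in\mathfrak u),\qquad m(\pi)=\dim\operatorname{Hom}_H(\pi,\xi).$$

The group $\mathcal H=(H\times H)\rtimes\{1,t\}$ acts on $G$ by $(h_1,h_2)x=h_1xh_2^t$ and by transposition. It has the unitary character $\eta(h_1,h_2)=\xi(h_1)\xi(h_2)$, $\eta(t)=-1$. Call a distribution $D$ on $G$ **odd** if it is finite under the Bernstein centre and $D(kx)=\eta(k)D(x)$ for all $k\in\mathcal H$.

**Lemma 2** (Gelfand–Kazhdan [GK]). *Suppose that every odd distribution is zero. If $\pi$ is irreducible and $m(\pi)$ and $m(\pi^*)$ are both nonzero, then $m(\pi)=1$ and $\pi^*\simeq\pi$.*

*Proof.* Let $V$ be the space of $\pi$. Take nonzero $\ell\in\operatorname{Hom}_H(\pi,\xi)$ and $\ell'\in\operatorname{Hom}_H(\pi^*,\xi)$. For a test function $f$, define $a_\ell(f)\in V^\vee$ and $b(f)\in V$ by

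$$a_\ell(f)=\ell\circ\pi(f),\qquad \langle v^\vee,b(f)\rangle=\ell'(v^\vee\circ\pi(f)).$$

Both maps are onto, by irreducibility. The distribution $D(f)=\ell'(a_\ell(f))$ transforms by $\eta$ under $H\times H$. Both $D$ and $D^t$ are eigenvectors of the Bernstein centre. So $D-D^t$ is odd, and $D=D^t$. Evaluating on $f_1*f_2$ gives

$$\langle a_\ell(f_1),b(f_2)\rangle=\langle a_\ell(f_2^t),b(f_1^t)\rangle .$$

Thus $a_\ell(f)=0$ if and only if $b(f^t)=0$, and $a_\ell(f)\mapsto b(f^t)$ is an isomorphism $\pi^*\to\pi$. By Schur's lemma this isomorphism is unique up to a scalar. For fixed $\ell'$ it determines $a_\ell$, and hence $\ell$. ∎

## 3. Differentiating the stabilizer condition

Let $D\neq0$ be odd, with support $\Sigma$. Call $x\in G$ **relevant** if $\eta$ is trivial on its stabilizer in $\mathcal H$.

*Relevant points are dense in $\Sigma$.* Indeed, if an orbit carries a nonzero equivariant distribution, then $\eta$ agrees on the stabilizer with a ratio of modulus characters. Being unitary, $\eta$ is then trivial there. Now apply (F2) to the complement in $\Sigma$ of the closure of its relevant points.

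For $x\in G$ put

$$\mathfrak s_x=\{(Y,Y')\in\mathfrak h\times\mathfrak h: Y=\operatorname{Ad}(x)Y'^t\}\ \simeq\ \mathfrak h\cap\operatorname{Ad}(x)\mathfrak h^t .$$

Let $\Sigma^\circ$ be the set of points of $\Sigma$ where $\dim\mathfrak s_x$ is smallest. It is nonempty, $\mathcal H$-stable and open in $\Sigma$. The linear system defining $\mathfrak s_x$ has constant rank on $\Sigma^\circ$. Solving a maximal independent set of its equations by Cramer's rule gives the following.

> $(*)$ If $x\in\Sigma^\circ$, every element of $\mathfrak s_x$ extends to an analytic map $y\mapsto(Y(y),Y'(y))\in\mathfrak h\times\mathfrak h$, defined near $x$ in $G$, whose value lies in $\mathfrak s_y$ whenever $y\in\Sigma$.

The pairs $(Y,-Y')$ with $(Y,Y')\in\mathfrak s_x$ form the Lie algebra of the stabilizer of $x$ in $H\times H$. On this stabilizer, $\eta$ is $\psi$ composed with an algebraic homomorphism to $\mathbb G_a$, whose differential is $\lambda(Y)-\lambda(Y')$. If the differential is nonzero, it is nonzero on a nilpotent element, whose one-parameter group then maps onto $F$. In that case $x$ is not relevant. By density and $(*)$, therefore,

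$$\lambda(Y)=\lambda(Y')\qquad\text{for all }x\in\Sigma^\circ,\ (Y,Y')\in\mathfrak s_x. \tag{1}$$

This is the usual stabilizer condition. To differentiate it, identify $\mathfrak g^*$ with $\mathfrak g$ by a nondegenerate invariant symmetric form $\langle\,,\rangle$.

**Lemma 3.** *Let $\mu,\mu'\in\mathfrak h^*$ satisfy $\mu(Y)=\mu'(Y')$ for all $y\in\Sigma^\circ$ and $(Y,Y')\in\mathfrak s_y$. Let $x\in\Sigma^\circ$, and let $X\in\mathfrak g$ satisfy*

$$\langle X,Z\rangle=\mu(Z),\qquad\langle X,\operatorname{Ad}(x)Z^t\rangle=\mu'(Z)\qquad(Z\in\mathfrak h).$$

*Then $[X,Y]$ is nilpotent for every $Y\in\mathfrak h\cap\operatorname{Ad}(x)\mathfrak h^t$.*

*Proof.* Extend the pair $(Y,Y')\in\mathfrak s_x$ by $(*)$, and put

$$\varphi(y)=\big\langle X,\ (\operatorname{Ad}(y)-\operatorname{Ad}(x))\,Y'(y)^t\big\rangle .$$

For $y\in\Sigma$ near $x$ we have $\varphi(y)=\mu(Y(y))-\mu'(Y'(y))=0$. For $Z\in\mathfrak g$, the derivative of $\varphi(\exp(sZ)x)$ at $s=0$ is $\langle X,[Z,Y]\rangle=\langle[Y,X],Z\rangle$. So $d\varphi_x=[Y,X]$, and (F1) applies. ∎

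**Proposition 4.** *For $x\in\Sigma^\circ$, every $\lambda_\alpha$ vanishes on $\mathfrak h\cap\operatorname{Ad}(x)\mathfrak h^t$.*

*Proof.* Take $\mu=\mu'=\lambda$. By (1), the two conditions on $X$ agree on the intersection, so $X$ exists. Let $Y$ lie in the intersection. For $Z\in\mathfrak a+\mathfrak u$ we have $[Y,Z]\in\mathfrak u$, so

$$\langle[X,Y],Z\rangle=\lambda([Y,Z]).$$

This vanishes for $Z\in\mathfrak u$, so $[X,Y]\in\mathfrak u^\perp=\mathfrak p$. By Lemma 3, $[X,Y]$ is nilpotent. It therefore lies in $[\mathfrak l,\mathfrak l]+\mathfrak u$, which is orthogonal to $\mathfrak a$. Thus

$$0=\lambda([Z,Y])=\sum_{\alpha\in\Delta\setminus I}\alpha(Z)\lambda_\alpha(Y)\qquad(Z\in\mathfrak a).$$

These roots $\alpha$ are linearly independent on $\mathfrak a$. ∎

## 4. Trilinear data

Call $(G,H,\xi)$ **trilinear** if the following two conditions hold.

* The pair $(\Delta,I)$ appears in the table below. In particular $I=\{\gamma_1,\gamma_2,\gamma_3\}$, and the pinning identifies $L/A$ with $\mathrm{PGL}_2^3$. We write $l\mapsto(l_1,l_2,l_3)$ for the projection.
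* $H_0$ is the image of a homomorphism $\iota_0:\mathrm{GL}_2\to L$ that lifts the diagonal map to $\mathrm{PGL}_2^3$.

The numbering is Bourbaki's, and $*$ is the root of the factor $A_1$.

| Model | $\Delta$ | $I$ | links | word |
|---|---|---|---|---|
| 6 | $C_5$ | 1, 3, 5 | 2, 4 | 2 4 5 3 **4** 5 |
| 7 | $C_3+A_1$ | 1, 3, $*$ | 2 | 2 3 |
| 8 | $D_4+A_1$ | 1, 3, $*$ | 2 | 2 4 |
| 9 | $D_6$ | 1, 3, 5 | 2, 4 | 2 4 6 3 **4** 5 |
| 10 | $E_7$ | 2, 5, 7 | 4, 6 | 4 6 3 5 **4** 1 3 2 **4** 5 **6** 7 |

Models 6–10 are trilinear. Their groups have connected centre. In each model $\mathfrak u_\alpha$ is a $2\times2$ block or a line, and $\lambda_\alpha$ is the trace or a nonzero multiple of the coordinate. The choice of pinning is harmless, because automorphisms of $\mathrm{PGL}_2$ are inner and we may conjugate $(H,\xi)$ by $L$.

A root $\alpha\in\Delta\setminus I$ is either orthogonal to $I$ or a **link**. A link is joined to exactly two roots $\gamma_i,\gamma_j$ of $I$, with $\langle\alpha,\gamma_i^\vee\rangle=\langle\alpha,\gamma_j^\vee\rangle=-1$.

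Let $o,\infty\in\mathbb P^1(F)$ be the lines fixed by the lower and the upper triangular matrices. For a link, $\mathfrak u_\alpha=F^2\otimes F^2$. The root spaces of $\alpha$, $\alpha+\gamma_i$, $\alpha+\gamma_j$, $\alpha+\gamma_i+\gamma_j$ are the lines $o\otimes o$, $\infty\otimes o$, $o\otimes\infty$, $\infty\otimes\infty$. By invariance, $\lambda_\alpha$ is a multiple of the determinant pairing. Hence, for $l\in L$ and $p,q\in\mathbb P^1(F)$,

$$\lambda\text{ vanishes on }\operatorname{Ad}(l)(p\otimes q)\iff l_ip=l_jq. \tag{2}$$

Let $\mathcal B$ be the set of roots $\beta$ of $U$ with $\lambda(\mathfrak g_\beta)\ne0$. It consists of the simple roots orthogonal to $I$, and the two roots $\alpha+\gamma_i$, $\alpha+\gamma_j$ for each link.

Put $E=e_{\gamma_1}+e_{\gamma_2}+e_{\gamma_3}$. Then $\mathfrak h_0=\mathfrak h_0^t$ is spanned by $E$, $E^t$ and a subspace of $\mathfrak t$. Put $d(a)=\iota_0(\operatorname{diag}(a,1))\in T$. It acts by $a$ on each $\mathfrak g_{\gamma_i}$, and trivially on $\mathfrak g_\beta$ for $\beta\in\mathcal B$. So it acts on any root space $\mathfrak g_\beta$ by $a^{c(\beta)}$, where

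$$c=\tfrac12(\gamma_1^\vee+\gamma_2^\vee+\gamma_3^\vee).$$

The coweight $c$ equals $1$ on $I$, $-1$ on the links, and $0$ on the other simple roots.

The **level** $\operatorname{lev}(\beta)$ of a root is the sum of its coefficients on $\Delta\setminus I$. For $w\in W$ put $\operatorname{Inv}(w)=\{\beta>0:w^{-1}\beta<0\}$.

**Lemma 5.**

(a) *$\mathcal B$ is the set of simple roots of $\Phi_0=\{\beta:c(\beta)=0\}$. Every positive root with $c(\beta)\ge0$ is a sum of elements of $I\cup\mathcal B$.*

(b) *If $\operatorname{Inv}(w)$ and $\operatorname{Inv}(w^{-1})$ are both disjoint from $I\cup\mathcal B$, then $w$ is a product of reflections in distinct links.*

*Proof.* (a) No root of $\Phi_0$ has level $0$. The elements of $\mathcal B$ lie in $\Phi_0$ and have level $1$, so they are simple in $\Phi_0$. There are $r-1$ of them, where $r$ is the rank of the simple factor containing the links. Since $\Phi_0$ lies in a hyperplane of the span of that factor's roots, it has no other simple roots.

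If $\beta\notin I$ is positive and $c(\beta)>0$, then $\langle\beta,\gamma_i^\vee\rangle>0$ for some $i$. So $\beta-\gamma_i$ is a positive root, and we induct on $c(\beta)$.

(b) By (a), $\operatorname{Inv}(w)\subset\Psi:=\{\beta>0:c(\beta)<0\}$. Apply to $c$ the reflections in the last column of the table, from left to right. Each reflection is in a simple root on which the current coweight equals $-1$, and the final coweight is dominant. In $E_7$, for example, the values on $\alpha_1,\dots,\alpha_7$ are

$$\begin{aligned}(0,1,0,-1,1,-1,1)&\xrightarrow{46}(0,0,-1,1,-1,1,0)\xrightarrow{354}(-1,-1,0,1,0,0,0)\\&\xrightarrow{1324}(0,0,0,1,-1,0,0)\xrightarrow{567}(0,0,0,0,0,0,1).\end{aligned}$$

So the word is a reduced word for an element $w_c$ with $\operatorname{Inv}(w_c)=\Psi$, and $c=-1$ on $\Psi$.

In particular, no root of $\Psi$ is a sum of two others. Hence the only braid moves available in reduced words of $w_c$ are commutations, and all these words are related by commutations [BB, Thm. 3.3.1]. Since $\operatorname{Inv}(w)\subset\operatorname{Inv}(w_c)$, a reduced word of $w$ extends to one of $w_c$ [BB, Prop. 3.1.3]. So $w$ is given by a subword of the tabulated word that can be moved to the front by commutations.

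Suppose $w\neq1$, and let $\alpha$ be the last letter of this subword. Then $\alpha\in\operatorname{Inv}(w^{-1})$, so $\alpha$ is a link. If it is one of the links that begin the word, we are done.

Otherwise it is a bold letter. One sees from the table that no earlier letter can be moved past a bold letter by commutations. So $w$ is the entire initial segment ending there. Each bold letter $\alpha$ is immediately preceded by a root $\gamma\in I$ joined to it by a simple bond. Thus $s_\alpha\gamma=\alpha+\gamma$ lies in $\operatorname{Inv}(w^{-1})\cap\mathcal B$, a contradiction. ∎

## 5. The distribution theorem

In this section $(G,H,\xi)$ is trilinear.

**Lemma 6.** *An odd distribution vanishes on the open cell $ULU^t$.*

*Proof.* On this cell, $D(ulu'^t)=\xi(u)\xi(u')D_L(l)$, where $D_L$ is $H_0$-bi-invariant and $D_L^t=-D_L$.

For $i=1,2$, the element $\gamma_i^\vee(-1)$ of the split torus $A$ is the value at $-1$ of a cocharacter of $A$. Using this cocharacter on scalars, extend the root homomorphism $\mathrm{SL}_2\to L$ of $\gamma_i$ to $\iota_i:\mathrm{GL}_2\to L$. The maps $\iota_0,\iota_1,\iota_2$ commute with transposition.

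Pull $D_L$ back along the surjective submersion

$$\mathrm{GL}_2^3\times A\to L,\qquad(x,y,g,a)\mapsto\iota_1(x)\iota_2(y)\iota_0(g)a .$$

By bi-invariance, the result is independent of $g$ and invariant under simultaneous conjugation of $(x,y)$. It changes sign under $(x,y)\mapsto(x^t,y^t)$. By (F3), its pairing with every test function in $a$ is zero. So $D_L=0$. ∎

**Theorem 7.** *For a trilinear datum, every odd distribution is zero.*

*Proof.* Suppose not, and choose a relevant point $x\in\Sigma^\circ$. We are free to move $x$ by $H\times H$. By the Bruhat decomposition we may take $x=lnr^t$, where $l,r\in L$ and $n$ represents an element $w$ that is shortest in $W_IwW_I$. Thus $\operatorname{Inv}(w^{\pm1})$ is disjoint from $I$. By Lemma 6, $w\ne1$.

**Step 1: the cell.** Let $\beta\in\operatorname{Inv}(w)$. Both $\beta$ and $-w^{-1}\beta\in\operatorname{Inv}(w^{-1})$ are roots of $U$. So $\operatorname{Ad}(l)\mathfrak g_\beta\subset\mathfrak u\cap\operatorname{Ad}(x)\mathfrak u^t$, and Proposition 4 gives

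$$\lambda(\operatorname{Ad}(l)\mathfrak g_\beta)=0 .$$

Hence $\beta$ is not a simple root orthogonal to $I$. If $\beta$ is a link joined to $\gamma_i,\gamma_j$, then $l_io=l_jo$ by (2).

Suppose $\beta=\alpha+\gamma_i$ with $\alpha$ a link. Then $\alpha\in\operatorname{Inv}(w)$ too, because $\gamma_i\notin\operatorname{Inv}(w)$. Now (2) gives $l_io=l_jo=l_i\infty$, which is absurd. So $\operatorname{Inv}(w)$ is disjoint from $\mathcal B$.

The same argument applies to $x^t=rn^tl^t$ and $w^{-1}$. By Lemma 5, $w=s_\alpha$ or $w=s_\alpha s_{\alpha'}$, with $\alpha,\alpha'$ links. Choose the labels so that $\alpha$ is joined to $\gamma_1$ and $\gamma_2$, the bond to $\gamma_1$ is simple, and $\alpha'$ (if it occurs in $w$) is joined to $\gamma_2$ and $\gamma_3$.

**Step 2: moving $x$ into the normalizer of $T$.** Put $J=\{\gamma_1,\gamma_2\}$ if $w=s_\alpha$, and $J=I$ otherwise. Let $L'$ be the standard Levi with simple roots $I\setminus J$, and let $N^-=\prod_{\gamma\in J}U_{-\gamma}$. The involution $w$ maps $J$ to roots of $U$, so

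$$N^-\,gn\,(N^-)^t\subset U\,gn\,U^t\qquad(g\in L'). \tag{3}$$

By Step 1, the points $l_io$ with $\gamma_i\in J$ coincide, and so do the points $r_io$. Moving $x$ by $H_0\times H_0$, we may assume that all these points equal $o$. This means $l,r\in N^-L'$. Since $n$ normalizes $L'$, (3) lets us take $x=gn$ with $g\in L'$.

If $J=I$, then $L'=T$ and $x$ normalizes $T$. Otherwise the Bruhat decomposition of $L'$ gives $x\in U_{-\gamma_3}\,g'n\,U_{-\gamma_3}^t$, with $g'\in L'$ normalizing $T$. Since $U_{-\gamma_3}\subset H_0N^-$, (3) lets us take $x=g'n$.

So $x$ normalizes $T$, and its image $v\in W$ is $s_\alpha$, $s_\alpha s_{\alpha'}$ or $s_\alpha s_{\gamma_3}$.

**Step 3: the three cases.**

*Case $v=s_\alpha$.* Write $x=zn_\alpha$, where $z\in T$ and $n_\alpha$ is the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in the root $\mathrm{SL}_2$. Then

$$x^t=\alpha^\vee(-\alpha(z)^{-1})\,x,\qquad d(a)\,x\,d(a)^{-1}=\alpha^\vee(a^{-1})\,x .$$

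These agree for $a=-\alpha(z)$. So $x$ is fixed by an element of $\mathcal H$ on which $\eta=-1$, contrary to relevance.

*Case $v=s_\alpha s_{\alpha'}$.* The element $Y=\operatorname{Ad}(x)E$ lies in $\mathfrak u\cap\operatorname{Ad}(x)\mathfrak h^t$. Exactly one of its three root components lies in $\mathfrak u_\alpha$, namely the one for $v\gamma_1=\alpha+\gamma_1\in\mathcal B$. So $\lambda_\alpha(Y)\ne0$, contrary to Proposition 4.

*Case $v=s_\alpha s_{\gamma_3}$.* Put $Y_i=\operatorname{Ad}(x)e_{\gamma_i}\in\mathfrak u$ for $i=1,2$, and write $\operatorname{Ad}(x)e_{\gamma_3}=\kappa e_{\gamma_3}^t$. Consider

$$Y=Y_1+Y_2+\kappa E^t=\operatorname{Ad}(x)E+\kappa(e_{\gamma_1}^t+e_{\gamma_2}^t).$$

The first expression shows that $Y\in\mathfrak h$. The second shows that $Y\in\operatorname{Ad}(x)\mathfrak h^t$, since $\operatorname{Ad}(x^{-1})e_{\gamma_i}^t\in\mathfrak u^t$ for $i=1,2$. By Proposition 4,

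$$\lambda_\alpha(Y_1)+\lambda_\alpha(Y_2)=0. \tag{4}$$

The first term is nonzero, as $v\gamma_1=\alpha+\gamma_1$. Hence so is the second, and $v\gamma_2=\alpha+\gamma_2$.

Let $X\in\mathfrak g_{-\alpha-\gamma_1}\oplus\mathfrak g_{-\alpha-\gamma_2}$ represent $\lambda_\alpha$ on $\mathfrak h$. Then $\operatorname{Ad}(x^{-1})X\in\mathfrak g_{-\gamma_1}\oplus\mathfrak g_{-\gamma_2}$ is orthogonal to $\mathfrak u^t$, $\mathfrak t$ and $E^t$. By (4) it is also orthogonal to $E$. So $X$ is orthogonal to $\operatorname{Ad}(x)\mathfrak h^t$.

By Proposition 4, Lemma 3 now applies with $\mu=\lambda_\alpha$ and $\mu'=0$. Thus $[X,Y]$ is nilpotent.

On the other hand, $[X,E^t]=0$ because $\lambda_\alpha$ is $H_0$-invariant. Since $\gamma_1-\gamma_2$ is not a root,

$$[X,Y]=[X,Y_1+Y_2]=a_1(\alpha+\gamma_1)^\vee+a_2(\alpha+\gamma_2)^\vee\qquad\text{with }a_1a_2\ne0 .$$

This is a nonzero element of $\mathfrak t$, a contradiction. ∎

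## 6. Duality, and Models 6–9

The next lemma is known. For the method of (a) see [MVW, RV, Ge], and for (b) see [P2, Ya].

**Lemma 8.** *Let $M$ be a split connected reductive group with connected centre, and $\sigma$ an irreducible representation of $M$. Then $\sigma^*\simeq\sigma$ in each of these cases:*

(a) *all simple factors of $M$ have type $A$, $C$ or $D$;*

(b) *$\sigma$ is generic, and unitary up to a character twist.*

*Proof.* (a) The character of $\sigma^*$ at $g$ is the character of $\sigma$ at $g^t$. By (F4), it suffices to show that $g^t$ is conjugate to $g$ for all $g$ in a dense Zariski-open set.

We first reduce to the adjoint group. Suppose that the centralizer of the image $\bar g\in M_{\rm ad}$ is a maximal torus, and that $\bar g^t=\bar k\bar g\bar k^{-1}$ with $\bar k\in M_{\rm ad}(F)$. Lift $\bar k$ to $k\in M(F)$. Transposition fixes $T$, so $g^t=ygy^{-1}$ for some $y\in M(\bar F)$. The image of $k^{-1}y$ centralizes $\bar g$, so $k^{-1}y$ lies in the maximal torus containing $g$. Hence $g^t=kgk^{-1}$.

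On an adjoint group, two anti-automorphisms fixing $T$ pointwise differ by conjugation by an element of $T(F)$. So it suffices to treat matrix transposition on $\mathrm{GL}_n$, $\mathrm{GSp}_{2n}$ and $\mathrm{GSO}_{2n}$. For $\mathrm{GL}_n$ the claim is classical.

In the other two cases take the Gram matrix $S=\left(\begin{smallmatrix}0&1_n\\ \pm1_n&0\end{smallmatrix}\right)$. Let $g$ have distinct eigenvalues, and let $v_0$ be a cyclic vector for $g$. The adjoint $a\mapsto a^\dagger=S^{-1}a^tS$ preserves the commutative algebra $F[g]$. The map $\kappa(av_0)=a^\dagger v_0$, for $a\in F[g]$, is a similitude with multiplier $\pm1$, and $\kappa g\kappa^{-1}=g^\dagger$. Hence $S\kappa$ conjugates $g$ to $g^t$.

In the orthogonal case $\kappa$ is an isometric involution that exchanges the $2n$ eigenlines of $g$ in pairs. So $\det\kappa=(-1)^n=\det S$, and $S\kappa\in\mathrm{SO}_{2n}$.

(b) Apply §§2–3 to $M$ with $I=\varnothing$ and $H_0=1$. A nonzero odd distribution would have a relevant point $x\in\Sigma^\circ$ that normalizes $T$, with image $w\in W$. By Proposition 4, $\operatorname{Inv}(w)$ contains no simple root. So $x\in T$ and $x^t=x$, contrary to relevance. Thus odd distributions vanish.

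All Whittaker data of $M$ are conjugate, because the centre is connected. Since $\sigma^\vee$ is a twist of the complex conjugate of $\sigma$, it is generic, and so is $\sigma^*$. Now apply Lemma 2. ∎

*Proof of Theorem 1 for Models 6–9.* By Lemma 8(a), $m(\pi^*)=m(\pi)$. Apply Theorem 7 and Lemma 2. ∎

## 7. Model 10

Now $G$ is adjoint of type $E_7$.

**Proposition 9.** *Let $Q$ be the standard parabolic with Levi of type $E_6$. Let $\sigma=\sigma_0\otimes\delta_Q^s$, with $\sigma_0$ irreducible tempered and $s>0$. If $\operatorname{Hom}_H(i_Q\sigma,\xi)\ne0$, then $\sigma$ is generic.*

*Proof.* Suppose that $\sigma$ is not generic.

**Step 1: the orbits.** For $\nu\in W\omega_7^\vee$, let $Q_\nu$ be the conjugate of $Q$ with roots $\{\beta:\nu(\beta)\ge0\}$, and let $M_\nu\supset T$ be its Levi. We saw in Lemma 5 that $c\in W\omega_7^\vee$. Normalize coroots to have square length $2$. The $56$ coweights $\nu$ form four orbits under the Weyl group of $M_c$, of sizes $1,27,27,1$. On these orbits

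$$k:=\textstyle\sum_i\nu(\gamma_i)=2(\nu,c)$$

takes the values $3,1,-1,-3$.

Every $P$-orbit of conjugates of $Q$ contains some $Q_\nu$ with all $\nu(\gamma_i)\in\{0,1\}$. Then $k=3$ or $k=1$. The $H$-orbits in this $P$-orbit correspond to the $\mathrm{PGL}_2$-orbits on $(\mathbb P^1)^k$, so they are finite in number.

Filter $i_Q\sigma$ by the $H$-orbits and apply Frobenius reciprocity [BZ, 2.29]. We find a conjugate $Q'$ of $Q$, with stabilizer $R=H\cap Q'$, and a linear form $\ell_0\ne0$ such that

$$\ell_0\circ\sigma(r)=\delta_R(r)\,\delta_{Q'}(r)^{-1/2}\,\xi(r)\,\ell_0\qquad(r\in R). \tag{5}$$

Here $\sigma$ has been transported to $Q'$, and it is trivial on the unipotent radical of $Q'$. So $\xi$ is trivial on the intersection of $U$ with that radical.

Suppose $k=3$, so that $Q'=lQ_cl^{-1}$ with $l\in L$. For each link, $c(\alpha+\gamma_i+\gamma_j)=1$. Then (2) gives $l_1\infty=l_2\infty=l_3\infty$, and we may take $Q'=Q_c$. By Lemma 5(a), $U\cap M_c$ is a maximal unipotent subgroup of $M_c$ on which $\xi$ is nondegenerate. So $\sigma$ is generic, a contradiction.

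Hence $k=1$. By transitivity on $\mathbb P^1$ we may take $Q'=Q_\nu$, and then $\nu\le0$ on $\mathcal B$. So $\nu$ is the unique $M_c$-antidominant element of the orbit $k=1$. The coweight

$$\nu=-s_7\omega_7^\vee=\omega_7^\vee-\omega_6^\vee$$

has $k=1$ and is $\le0$ on $\mathcal B$, so it is this element.

**Step 2: the stabilizer.** Put $M=M_\nu$. Its roots are the roots $\sum n_i\alpha_i$ with $n_6=n_7$. We have $\nu\le0$ on every positive root except $\alpha_7$. Hence $R=d(F^\times)\exp(FE)(U\cap M)$. The image of $R$ in $M$ is $d(F^\times)N_0$, where $N_0$ has Lie algebra

$$\mathfrak n_0=(\mathfrak u\cap\mathfrak m)\oplus F(e_{\alpha_2}+e_{\alpha_5}).$$

Also $\mathfrak h+\mathfrak q_\nu=\mathfrak g$, so $\mathfrak h/\mathfrak r\simeq\mathfrak g/\mathfrak q_\nu$. Since $G$ and $H$ are unimodular, $\delta_{Q'}=\delta_R$ on $R$.

For a positive root $\beta=\sum n_i\alpha_i$ of $M$ we have $2c(\beta)=\langle\beta,\alpha_2^\vee\rangle+\langle\beta,\alpha_5^\vee\rangle+n_7$. So $c(\beta)=-1$ forces $n_6=n_7=0$. In the remaining system $D_5$, the positive roots with $c=-1$ are

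$$\beta_1=\alpha_4,\qquad\beta_2=\alpha_3+\alpha_4,\qquad\beta_3=\alpha_1+\alpha_3+\alpha_4,$$

of levels $1,2,3$. Choose nonzero root vectors $X_1,X_2,X_3$ for these roots, and $Y_1,Y_2,Y_3,Y_4$ for $\alpha_5,-\beta_1,-\beta_2,-\beta_3$.

For $j=1,2,3$, obtain $\mathfrak n_j$ from $\mathfrak n_{j-1}$ by replacing the summand $FX_j$ with $FY_j$. Put $N_j=\exp\mathfrak n_j$ and $\delta_j(a)=|\det\operatorname{Ad}(d(a))|_{\mathfrak n_j}|$. Extend $\lambda$ by zero to all root spaces outside $\mathcal B$, and continue to write $\xi=\psi\circ\lambda\circ\log$.

**Step 3: root exchange** (cf. [GGS]). We claim that for $0\le j\le3$ there is a linear form $\ell_j\ne0$ with

$$\ell_j\circ\sigma(d(a)n)=\delta_j(a)^{1/2}\xi(n)\,\ell_j\qquad(a\in F^\times,\ n\in N_j). \tag{6}$$

For $j=0$ this is (5). Let $j\ge1$, and grade $\mathfrak m$ by $\operatorname{lev}+(j-\frac12)c$. The part of positive degree is $\mathfrak w=\mathfrak n_{j-1}+\mathfrak n_j$, and $\lambda$ is supported in degree $1$. The part of degree $\frac12$ is spanned by $X_j$ and $Y_j$, together with $e_{\alpha_2}+e_{\alpha_5}$ when $j=1$.

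Put $\mathfrak k=\mathfrak n_{j-1}\cap\mathfrak n_j$, which contains $[\mathfrak w,\mathfrak w]$. Then $\lambda([\mathfrak k,\mathfrak w])=0$. This follows from the degrees, together with

$$[e_{\alpha_2}+e_{\alpha_5},Y_1]=0,\qquad \lambda([e_{\alpha_2}+e_{\alpha_5},X_1])=\lambda([E,X_1])=0$$

when $j=1$. On the other hand $\kappa=\lambda([Y_j,X_j])\ne0$, since for $j=1,2,3$ this bracket spans the root space of $\alpha_4+\alpha_5$, $\alpha_3$, $\alpha_1$ respectively. So $\mathfrak w/(\mathfrak k\cap\ker\lambda)$ is a three-dimensional Heisenberg algebra, and $\xi$ is a character of $N_j$.

For a vector $v$, put $f_v(y)=\ell_{j-1}(\sigma(\exp yY_j)v)$. Replacing $v$ by $\sigma(\exp xX_j)v$ multiplies $f_v(y)$ by $\psi(\kappa xy)$. Since $v$ is smooth, $f_v$ has compact support. Define

$$\ell_j(v)=\int_Ff_v(y)\,dy .$$

This form is $(N_j,\xi)$-equivariant, and it is nonzero by Fourier inversion. Substituting $y\mapsto ay$ shows that $d(a)$ acts on it by $|a|\,\delta_{j-1}(a)^{1/2}=\delta_j(a)^{1/2}$. This proves (6).

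**Step 4: the exponent.** The algebra $\mathfrak n_3+FY_4$ is the positive part of $\mathfrak m$ for the grading $\operatorname{lev}+4c$, which vanishes on no root of $M$. So it is the Lie algebra of a maximal unipotent subgroup. Its simple roots are the six roots of degree one: $-\beta_3$ and the five elements of $\mathcal B$ other than $\alpha_5+\alpha_6$.

The group $\exp(FY_4)\simeq F$ acts smoothly on the $(N_3,\xi)$-coinvariants of $\sigma$. No nontrivial character of $F$ occurs as a quotient, because $\sigma$ is not generic. A smooth representation of $F$ is a sheaf on the dual group whose stalks are the twisted coinvariants. So this action is trivial.

Therefore $\ell_3$ factors through the Jacquet module of $\sigma$ for the parabolic subgroup of $M$ whose unipotent radical has roots $\{c=1\}$. The torus $d(F^\times)$ is central in its Levi, and its modulus character at $d(a)$ is $|a|\,\delta_3(a)$. By (6), $d(a)$ acts by $|a|^{-1/2}$ on a nonzero quotient of the normalized Jacquet module.

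Take $|a|<1$. Then $d(a)$ contracts this unipotent radical. Also $\delta_{Q'}(d(a))<1$, because the sum of the roots of $Q_\nu$ is a positive multiple of $\nu$ and $(\nu,c)>0$. By (F6), all eigenvalues of $d(a)$ on the normalized Jacquet module of $\sigma$ have absolute value less than $1$. This contradicts $|a|^{-1/2}>1$. ∎

*Proof of Theorem 1 for Model 10.* Suppose $m(\pi)\ne0$. By Theorem 7 and Lemma 2, it suffices to show that $m(\pi^*)\ne0$.

If $\pi$ is tempered, it is unitary. All algebraic automorphisms of $G$ are inner, so $\pi^*\simeq\pi^\vee\simeq\bar\pi$. This representation has a nonzero $(H,\xi^{-1})$-equivariant form. The element of $A$ on which every $\alpha\in\Delta\setminus I$ equals $-1$ normalizes $H$ and inverts $\xi$. Hence $m(\pi^*)\ne0$.

Otherwise write $\pi$ as a quotient of $i_Q\sigma$, as in (F5), with $Q$ proper. The Levi of $Q$ has connected centre. Either all its simple factors have type $A$ or $D$, or it has type $E_6$. In the second case $\sigma$ is generic, by Proposition 9. In both cases Lemma 8 gives $\sigma^*\simeq\sigma$.

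Since $\pi$ embeds in $i_{Q^t}\sigma$, the representation $\pi^*$ is a quotient of

$$(i_{Q^t}\sigma)^*\simeq i_Q(\sigma^*)\simeq i_Q\sigma .$$

This module has only one irreducible quotient, so $\pi^*\simeq\pi$ and $m(\pi^*)\neq0$. ∎
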